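\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Rational zeta functions in tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The periodic configurations of a tiling system, or shift of finite type, are counted by its zeta function. Lind conjectured that in dimension at least two this function has a natural boundary. We disprove this in every dimension $d\geq2$: a rational function with a dominant pole is the zeta function of a tiling system if and only if the numbers of orbits it prescribes are non-negative integers. For instance, $1/(1-3s)$ is the zeta function of a two-dimensional tiling system.
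\end{abstract}

\section*{Introduction}

A \emph{tiling system} describes colorings of $\ZZ^d$ by finitely many local rules. In dimension one it amounts to a finite graph. From dimension two on it can forbid periodicity and run Turing machines \cite{Berger,Robinson}, and its invariants tend to be described in terms of computation. The best known case is the entropy \cite{HM}.

This paper deals with another invariant, the \emph{zeta function}, which is the generating function of the periodic tilings. In dimension one it is always rational \cite{BL}. Lind \cite{Lind} extended the definition to actions of $\ZZ^d$ and found a very different behavior: already for the two-dimensional full shift one gets the generating function of partitions, which cannot be continued across any point of its circle of convergence. He conjectured that such a \emph{natural boundary} is the rule when $d\geq2$.

For arbitrary homeomorphisms the numbers of orbits can be chosen almost at will, so the interest of the conjecture lies in structured classes, chiefly group automorphisms and tiling systems. It has been proved for some classes of automorphisms by Miles \cite{Miles} and by Miles and Ward \cite{MW}. For two-dimensional tiling systems, Ban, Hu, Lin and Lin \cite{BHLL} wrote the zeta function as an infinite product of rational functions. Jeandel and Vanier characterized the sets of periods of tiling systems \cite{JV10}, and the numbers of tilings whose lattice of periods is $n\ZZ^d$ \cite{JV15}, with a dimension that depends on the object to be realized. The zeta function involves all lattices at once, and to our knowledge the conjecture has remained open for tiling systems.

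We show that it fails for them in every dimension $d\geq2$. Their zeta function can be rational, and we determine exactly which rational functions with a dominant pole occur. We also show what survives of the conjecture in dimension two.

The difficulty is the following. To get exponentially many orbits of size $n$, we must leave free choices in the fundamental domain. These choices can be made differently in different copies of the domain, which creates orbits of sizes $2n,3n,\dots$ that have to be compensated exactly. The compensation is a number with about $n$ digits, whereas the machine that we fit in the domain runs for only about $\sqrt n$ steps. We therefore split this number into many terms with short descriptions, and give each term its own family of tilings.

\section{Tilings, blocks and determinism}\label{S:blocks}

A tiling system $\tau$ of dimension $d$ consists of a finite set of tiles and a finite set of forbidden patterns. Its \emph{tilings} are the colorings of $\ZZ^d$ by tiles that avoid these patterns. A tiling is \emph{periodic} if its orbit under translations is finite. The size of the orbit is then the index of the stabilizer.

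Our systems are superpositions of \emph{components}. The first one, $\mathsf F$, cuts the plane into rectangles. Its tiles are a \emph{filler}, and tiles carrying any subset of the four flags left, right, bottom, top. If a tile other than the filler lacks the flag right, then its right neighbor is not a filler, lacks the flag left, and has the same flags bottom and top. The same rule holds, rotated, in the three other directions. Finally, two fillers are never vertically adjacent.

Join two tiles other than fillers when their common side has no flag, and call the connected components \emph{blocks}. All tiles of a maximal horizontal run of joined tiles have the same flag top. If they lack it, the tiles above them form a maximal run of the same extent, and likewise below. Hence a block is a product of two intervals, and the flags mark its sides. In a periodic tiling each interval is finite or equal to $\ZZ$, since a flag recurs along its row and its column. In a finite block we number the columns $1,\dots,a$ and the rows $1,\dots,b$. The other components are blank on fillers, and their rules apply inside each block unless we say otherwise.

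The second component, $\mathsf A$, must exclude periodic tilings made of a single block, without changing the number of tilings of a finite block. It is a variant of the $2$-adic hierarchy of Robinson \cite{Robinson}, deterministic in the spirit of Kari's tile set \cite{Kari}. Each tile carries a \emph{value} in $\{-2,-1,0,1,2\}$ and the parities of its row and column, the first row and column being odd. We read rows rightwards, columns upwards, and diagonals in the direction $(1,1)$.
\begin{enumerate}[({A}1)]
\item In a row, the non-negative values form the sequence $0,1,0,2,0,1,0,2,\dots$ In a column, the non-positive values form the sequence $0,-1,0,-2,\dots$
\item Odd rows contain no negative value. In an even row, once the values $-2$ are erased, the value $-1$ alternates with non-negative values. Columns obey the same rule with the signs exchanged.
\item In a diagonal, the positive values alternate between $1$ and $2$, and the negative values between $-1$ and $-2$.
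\item In a diagonal, the non-zero values alternate in sign. The first one is positive if the diagonal starts on the bottom side, and negative otherwise.
\end{enumerate}
Each condition is checked by a deterministic finite automaton, whose state is stored in the tiles and is initialized where the line enters the block. On a bi-infinite line the same alternations hold, with no prescribed beginning.

\begin{lemma}\label{L:aper}
A finite block has exactly one valid filling by $\mathsf A$. The block $\ZZ^2$ has no periodic filling.
\end{lemma}

\begin{proof}
Let $\nu$ be the $2$-adic valuation. In a finite block, give to $(x,y)$ the value $\nu(x)-\nu(y)$, truncated to $[-2,2]$. In a row with $\nu(y)=k$, the non-negative values are at $x=2^kj$ and equal $\min(\nu(j),2)$, and the values $-1$ are half-way between them. This gives (A1) and (A2). On the diagonal $x=y+2^kD$, with $D>0$ odd, the non-zero values are at $y=2^kj$. They equal $\min(\nu(j+D),2)$ for odd $j$, and $-\min(\nu(j),2)$ for even $j$. This gives (A3) and (A4). Columns and the diagonals with $x<y$ are symmetric, and the main diagonal contains only zeros.

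For uniqueness, suppose that the values before $(x,y)$ on its three lines are known. By (A1) the row expects some $p\in\{0,1,2\}$ and the column some $q\in\{0,-1,-2\}$. By (A4) the diagonal expects a sign. The value $0$ requires $p=q=0$. A positive value must equal $p$ and requires the sign $+$. A negative value must equal $q$ and requires the sign $-$. These cases exclude each other.

Now consider a filling of $\ZZ^2$. We build decreasing sequences $X_j$, $Y_j$ of cosets of $2^j\ZZ$. Writing $X'_j=X_j\setminus X_{j+1}$ and $Y'_j=Y_j\setminus Y_{j+1}$, they will satisfy:
\begin{itemize}
\item[$(\mathrm a_j)$] the value is $0$ on $X'_j\times Y'_j$, positive on $X_{j+1}\times Y'_j$, and negative on $X'_j\times Y_{j+1}$;
\item[$(\mathrm b_j)$] the value is $1$ on $X'_{j+1}\times Y'_j$ and $2$ on $X_{j+2}\times Y'_j$, and it is $-1$ on $X'_j\times Y'_{j+1}$ and $-2$ on $X'_j\times Y_{j+2}$.
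\end{itemize}
Let $X_1$ and $Y_1$ be the even columns and rows. Then $(\mathrm a_0)$ follows from (A2) and (A1). Assume $(\mathrm a_j)$ for $j\leq k$ and $(\mathrm b_j)$ for $j<k$.

A row of $Y'_k$ is positive exactly on $X_{k+1}$, where it alternates between $1$ and $2$. Let $(x,y)\in X_{k+1}\times Y'_k$. For $0<u<2^{k+1}$, the value at $(x+u,y+u)$ is $0$ if $\nu(u)<k$, and negative if $u=2^k$. So by (A3) the values at $(x,y)$ and $(x+2^{k+1},y+2^{k+1})$ differ, and by the alternation in rows those at $(x,y)$ and $(x,y+2^{k+1})$ agree. All rows of $Y'_k$ thus have their values $2$ on the same coset $X_{k+2}$. Defining $Y_{k+2}$ symmetrically gives $(\mathrm b_k)$.

A row of $Y'_{k+1}$ is even, and has the value $-2$ outside $X_k$ and $-1$ on $X'_k$. By (A2) it is non-negative on $X_{k+1}$. Likewise a column of $X'_{k+1}$ is non-positive on $Y_{k+1}$. Hence the value is $0$ on $X'_{k+1}\times Y'_{k+1}$, and (A1) gives the rest of $(\mathrm a_{k+1})$.

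A row of $Y'_k$ is non-negative exactly on $X_k$. So a horizontal period is a multiple of $2^k$ for every $k$, and there is none.
\end{proof}

\section{Turing machines}\label{S:tm}

All our machines are deterministic and have several tapes. We use the usual encoding by space-time diagrams, in the following form.

Fix a machine $\mathcal M$ and an integer $c$. In the component $\mathsf M$, each column of a block carries a letter, so that a block of size $a\times b$ carries an input word $W$ of length $a$. Each row stores $c+1$ successive configurations of $\mathcal M$, the last of which is the first of the next row. A tile holds one cell of each tape, with marks for the heads. The state and the scanned letters of a configuration are written on every tile of the row and are checked by the heads, which makes the transitions local. The first configuration of the block is the initial one on $W$, and heads may not leave the block. An accepting configuration repeats, and the last configuration must be accepting.

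A block with input $W$ then has exactly one filling if $\mathcal M$ accepts $W$ within $cb$ steps and $a$ cells of each tape, and it has none otherwise.

\section{Counting periodic tilings}

Fix $d\geq2$. For a subgroup $L\leq\ZZ^d$ of finite index $[L]$, let $\Fix(L)$ be the number of tilings of $\tau$ that are invariant under $L$.

\begin{definition}[\cite{Lind}]
The zeta function of $\tau$ is
\[
\zeta_\tau(s)=\exp\sum_{n\geq1}\frac{\phi_n}{n}s^n,\qquad\text{where}\quad\phi_n=\sum_{[L]=n}\Fix(L).
\]
The growth rate of $\tau$ is $h=\limsup_{\|L\|\to\infty}\log\Fix(L)/[L]$, where $\|L\|$ is the length of a shortest non-zero vector of $L$.
\end{definition}

Lind's conjecture \cite[Section 7]{Lind} asserts that $\zeta_\tau$ is meromorphic in the disc $|s|<\exp(-h)$, and that the circle $|s|=\exp(-h)$ is its natural boundary. In this paper we prove:

\begin{theorem}\label{T:counter}
Let $d\geq2$ and $N\geq1$ be integers. There is a tiling system of dimension $d$ with zeta function $1/(1-Ns)$ if and only if $N\geq2^d-1$. In particular, Lind's conjecture fails for tiling systems in every dimension $d\geq2$.
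\end{theorem}

\begin{theorem}\label{T:plane}
Let $\tau$ be a two-dimensional tiling system with a periodic tiling. Then $\zeta_\tau$ is meromorphic in $|s|<\exp(-h)$. If $h=0$, the unit circle is its natural boundary.
\end{theorem}

We will need some standard formulas, for which we refer to \cite{Lind}. Let $e(j)$ be the number of subgroups of index $j$ in $\ZZ^d$. The function $e$ is the Dirichlet convolution of the functions $j\mapsto j^i$ for $0\leq i<d$. Let $\bar e$ be its Dirichlet inverse. Both are bounded in absolute value by $j^d$, and can be computed in polynomial time from the factorization of $j$. If $o_n$ is the number of orbits of size $n$, then
\begin{equation}\label{E:orbits}
\phi_n=\sum_{m\mid n}m\,o_m\,e(n/m),\qquad\text{that is,}\qquad n\,o_n=\sum_{m\mid n}\bar e(n/m)\,\phi_m .
\end{equation}
Equivalently, $\zeta_\tau(s)=\prod_n\pi(s^n)^{o_n}$, where $\pi(s)=\exp\sum_je(j)s^j/j$. The series $\pi(s)=1+s+\cdots$ has integer coefficients, and equals $\prod_k(1-s^k)^{-1}$ when $d=2$.

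For any power series $Z=\exp\sum\phi_ns^n/n$, we call the numbers $o_n$ defined by \eqref{E:orbits} the \emph{orbit numbers} of $Z$. By the product formula, they are integers if and only if $Z$ has integer coefficients.

The full shift on $N$ symbols has $\phi_n=e(n)N^n$, so its number of orbits of size $j$ is
\begin{equation}\label{E:full}
O_j(N)=\frac1j\sum_{k\mid j}\bar e(j/k)\,e(k)\,N^k .
\end{equation}
Note that $O_1(N)=N$, and that $O_j(1)=0$ for $j\geq2$.

We derive Theorem~\ref{T:counter} from a characterization, which is the subject of the next section. Theorem~\ref{T:plane} is proved in Section~\ref{S:boundary}.

\section{$\zeta_\tau$ and rational functions}

We call $Z$ \emph{dominated} if it is a non-empty finite product $\prod_i(1-\lambda_is)^{-\varepsilon_i}$, where the $\lambda_i$ and $\varepsilon_i$ are non-zero complex numbers, the $\lambda_i$ are distinct, and $|\lambda_1|>|\lambda_i|$ for $i\neq1$. This includes every rational function with $Z(0)=1$ having a pole that is closer to the origin than all its other poles and zeros.

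\begin{theorem}\label{T:main}
For $d\geq2$ and a dominated series $Z$, the following are equivalent:
\begin{enumerate}[i)]
\item $Z$ is the zeta function of a tiling system of dimension $d$;
\item $Z$ is the zeta function of some action of $\ZZ^d$;
\item the orbit numbers of $Z$ are non-negative integers.
\end{enumerate}
\end{theorem}

The implications $(i)\Rightarrow(ii)\Rightarrow(iii)$ are clear. We assume $(iii)$, and prove $(i)$ in four lemmas. The first three write the orbit numbers as sums of orbit numbers of full shifts. The last one builds the tiling system.

\begin{lemma}\label{L:matrix}
The number $\lambda=\lambda_1$ is real and larger than $1$, and $\varepsilon_1>0$. There are a primitive non-negative integer matrix $A$ of spectral radius $\lambda$, an integer matrix $B$ and an integer $\delta\geq1$ such that $\delta\phi_n=\tr(BA^n)$ for all $n\geq1$.
\end{lemma}

\begin{proof}
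By \eqref{E:orbits}, the numbers $\phi_n=\sum_i\varepsilon_i\lambda_i^n$ are non-negative integers. By Fatou's lemma on rational series with integer coefficients, the $\lambda_i$ are algebraic integers. The automorphisms of $\mathbb C$ permute the pairs $(\lambda_i,\varepsilon_i)$. So $\lambda$ and $\varepsilon_1$ are real, and they are positive because $\phi_n\geq0$. Some $o_m$ is non-zero, so $\phi_{jm}\geq e(j)$ is unbounded, and $\lambda>1$.

We use the theorem of Kim, Ormes and Roush \cite{KOR}. Let $\Lambda$ be the multiset of roots of a monic integer polynomial with non-zero constant term. Suppose that one element of $\Lambda$ is larger than the moduli of all the others, and that the net traces $\sum_{k\mid n}\mu(n/k)\sum_{x\in\Lambda}x^k$ are non-negative for all $n\geq1$. Then $\Lambda$ is the non-zero spectrum of a primitive non-negative integer matrix.

For $\Lambda=\{\lambda_i\}$, only finitely many net traces are negative. Adding all $m$-th roots of unity to $\Lambda$ raises the $m$-th net trace by $m$ and changes no other. After finitely many such additions the theorem applies and gives $A$. Let $g$ be the polynomial of least degree whose value at $\lambda_i$ is $\varepsilon_i$ divided by the multiplicity of $\lambda_i$ in $\Lambda$, and which vanishes on the rest of $\Lambda$. By Galois invariance $g$ has rational coefficients, and $\phi_n=\tr(g(A)A^n)$. Take for $B$ an integer multiple $\delta g(A)$.
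\end{proof}

Fix $t\geq1$ such that $A^t$ is positive. A \emph{factor} is a symbol $[k]_{pq}$ with $k\geq0$. Its value is the entry $(p,q)$ of $A^k$, and its degree is $k+2t$. A \emph{monomial} $M$ is a formal product of factors. Its value $|M|$ is the product of their values, its degree $\deg M$ is the sum of their degrees, and its rank $\rk M$ is the number of distinct factors. The empty monomial has value $1$. A monomial is stored as its distinct factors with their exponents in binary.

A \emph{list} is a finite family of monomials, possibly repeated, indexed by distinct binary words called \emph{names}. Its value is the sum of their values. From now on, the constants in $O(\cdot)$ depend only on $d$, $A$, $B$, $\delta$ and $t$.

\begin{lemma}\label{L:arith}
Let $M$ be a monomial of degree at most $n$ and rank $O(\log n)$.
\begin{enumerate}[a)]
\item Let $0\leq\rho<J\leq\delta n$. There is a list of value $\lfloor\rho|M|/J\rfloor$, whose monomials have degree at most $\deg M$ and rank at most $\rk M+1$.
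\item Let $\deg M+t\leq K\leq n$. There is a list of value $|[K]_{11}|-|M|$, whose monomials have degree at most $K+2t$ and rank at most $\rk M+3$.
\end{enumerate}
In both lists the names have $O(\log n)$ bits. Given the data, one can test whether a word is a name, and compute its monomial, in time polynomial in $\log n$.
\end{lemma}

\begin{proof}
Write $M=f_1\cdots f_r$, with equal factors consecutive.

a) We perform a long division. Let $\rho_i=\rho|f_1\cdots f_i|\bmod J$. Fix $i$, and let $f_i=[k]_{pq}$. Let $v_0$ be $\rho_{i-1}$ times the $p$-th unit row vector, and let $v_j=v_0A^j\bmod J$. Then $v_{j-1}A=v_j+Jw_j$, where $w_j$ has bounded non-negative integer entries. Hence $v_0A^k=v_k+J\sum_{j=1}^kw_jA^{k-j}$. Taking the $q$-th coordinate and multiplying by $|f_{i+1}\cdots f_r|$, we get
\[
\rho_{i-1}|f_i\cdots f_r|-\rho_i|f_{i+1}\cdots f_r|=J\sum_{j=1}^k\sum_{p'}w_j(p')\,\bigl|[k-j]_{p'q}\,f_{i+1}\cdots f_r\bigr| .
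\]
Summed over $i$, the left side is $\rho|M|-\rho_r$. So the right sides give the list. A name consists of $i$, $j$, $p'$ and a copy number at most $w_j(p')$. The residues are computed by repeated squaring modulo $J$.

b) Append factors $[0]_{11}$, of value $1$, until $t\leq K-\deg M<3t$. Put $K_i=K-\deg(f_1\cdots f_i)$. If $f_i=[k]_{pq}$, then $A^{K_{i-1}}=A^tA^kA^tA^{K_i}$, so
\[
|[K_{i-1}]_{11}|=\sum_{p',q',p''}(A^t)_{1p'}\,(A^t)_{q'p''}\,\bigl|[k]_{p'q'}\,[K_i]_{p''1}\bigr| .
\]
All coefficients are positive and bounded, and one of the monomials is $f_i[K_i]_{11}$. Therefore
\[
|f_1\cdots f_{i-1}[K_{i-1}]_{11}|-|f_1\cdots f_i[K_i]_{11}|
\]
is a sum of boundedly many monomials $f_1\cdots f_{i-1}[k]_{p'q'}[K_i]_{p''1}$, each of degree $K+2t$. These differences add up to $|[K]_{11}|-|M|\,|[K_r]_{11}|$. It remains to add $|[K_r]_{11}|-1$ copies of $M$. This number is non-negative and bounded, since $t\leq K_r<3t$. A name consists of $i$ and a bounded amount of other data.
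\end{proof}

\begin{lemma}\label{L:lists}
There are lists $\PP_n$, $n\geq1$, such that
\begin{equation}\label{E:goal}
o_n=\sum_{m\mid n}\ \sum_{M\in\PP_m}O_{n/m}(|M|)\qquad\text{for all }n.
\end{equation}
For large $n$, the monomials of $\PP_n$ have degree at most $n$ and rank $O(\log n)$, and their names have $O(\log^3n)$ bits. Given $n$ and a word of that length, one can test whether it is a name in $\PP_n$, and compute its monomial, in time $O(n^{1/3})$.
\end{lemma}

\begin{proof}
Let $n_0$ be a large constant. For $n<n_0$, let $\PP_n$ consist of $o_n$ empty monomials. Since $O_j(1)=0$ for $j\geq2$, this gives \eqref{E:goal} for $n<n_0$, and these lists contribute nothing to larger $n$.

\emph{Parameters.} Put $\ell(n)=\lceil\log_2n\rceil$, $\kappa(n)=\ell(n)^3$ and $K(n)=n-2\kappa(n)$. Let $n=jm$ with $j\geq2$ and $m\geq n_0$. We have $\ell(m)+1\leq\ell(n)\leq\ell(m)+2\log_2j$. For $n_0$ large, this implies
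\[
\kappa(m)+\ell(n)^2\leq\kappa(n)\leq\sqrt j\,\kappa(m).
\]
As $j-\sqrt j\geq j/4$, the upper bound gives, once $\kappa(m)\geq6t$,
\begin{equation}\label{E:room}
j\,(K(m)+2t)\leq K(n)-t .
\end{equation}

Write $K=K(n)$, $J=\delta n$ and $C=A^{\kappa(n)}BA^{\kappa(n)}$, so that $\delta\phi_n=\tr(CA^K)$. By the Perron--Frobenius theorem, $\lambda^{-k}A^k$ tends to a positive projection $\Pi$ of rank one. Hence $\lambda^{-2\kappa(n)}C$ tends to $\Pi B\Pi=\tr(B\Pi)\,\Pi=\delta\varepsilon_1\Pi$. For large $n$, all entries of $C$ are thus positive and within constant factors of $\lambda^{2\kappa(n)}$. Put
\[
\beta(n)=\lfloor\log_2(C_{11}/J)\rfloor-1=2\kappa(n)\log_2\lambda+O(\log n).
\]
For $m$ and $n$ as above, and $n_0$ large, we have $\beta(n)-\beta(m)\geq\ell(n)^2\log_2\lambda$.

We build $\PP_n$ by induction on $n\geq n_0$. Its monomials will have degree at most $K(n)+2t$ and rank at most $4\ell(n)$, and its names will have length at most $\beta(n)+c\log n$, for a constant $c$ independent of $n_0$.

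\emph{A signed list.} By \eqref{E:goal}, the value of $\PP_n$ must be the sum of the following integers, which we call \emph{packets}. The first packet is $o_n$. There is one more, $-O_j(|M|)$, for each factorization $n=jm$ with $j\geq2$, $m\geq n_0$, and each member $M$ of $\PP_m$. By \eqref{E:orbits} and \eqref{E:full},
\begin{align*}
J\,o_n&=\sum_{p,q}C_{qp}\,|[K]_{pq}|+\sum_{m\mid n,\ m<n}\ \sum_{p,q}\bar e(n/m)B_{qp}\,|[m]_{pq}|,\\
-J\,O_j(|M|)&=-\delta m\sum_{k\mid j}\bar e(j/k)\,e(k)\,|M^k| .
\end{align*}
So each packet has the form $\frac1J\sum_iz_i|M_i|$, with integers $z_i$ and $n^{o(1)}$ terms. Apart from the entries of $C$, we have $|z_i|\leq n^{O(1)}$. Write $z_i=Jz_i'+\rho_i$ with $0\leq\rho_i<J$. The packet equals
\[
\sum_iz_i'\,|M_i|+\sum_i\bigl\lfloor\rho_i|M_i|/J\bigr\rfloor+\frac1J\sum_i\bigl(\rho_i|M_i|\bmod J\bigr).
\]
We regard the first sum as $|z_i'|$ copies of each $M_i$, with the sign of $z_i'$. We expand the second by Lemma~\ref{L:arith}a. The third is an integer, because the packet is one. It is non-negative and less than the number of terms, and we regard it as that many empty monomials. Doing this for all packets gives a list with signs, of the required value.

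The negative members of this list are copies of monomials $[m]_{pq}$ with $m\leq n/2$, or of monomials $M^k$ with $M\in\PP_m$ and $k\leq n/m$. By \eqref{E:room}, all these monomials have degree at most $K-t$.

We name a member by its origin, written as a self-delimiting prefix of $O(\log n)$ bits. For a copy of $[K]_{pq}$ in the first sum, the prefix is followed by the copy number, of $\beta(n)+O(\log n)$ bits. For a member coming from $M\in\PP_m$, it is followed by the name of $M$. Every negative member thus has a name of length $O(\log n)$, or at most $\beta(m)+c\log m+O(\log n)$. For $n_0$ large, this is at most $\beta(n)$.

\emph{Cancellation.} The first packet contains $\lfloor C_{11}/J\rfloor\geq2^{\beta(n)+1}$ positive copies of $[K]_{11}$, numbered from $1$. Pair the negative member of name $w$ with the copy whose number is written $1w$ in binary. Distinct negative members get distinct copies. Replace each pair by the list of Lemma~\ref{L:arith}b, whose members we name by a prefix of $O(\log n)$ bits followed by $w$. The result is $\PP_n$.

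Its degrees are at most $K+2t$. Its ranks are at most $4(\ell(n)-1)+3$. Its names have length $\beta(n)+O(\log n)$, with a constant that does not depend on $c$ or $n_0$. This closes the induction.

\emph{Running time.} An integer $n$ can be factored in time $O(n^{1/5}\log^{16/5}n)$ on a deterministic multitape machine \cite{Harvey}. A word to be tested refers to at most one member of an earlier list $\PP_m$. This is also true of a copy of $[K]_{11}$, for which we decode its number $1w$ and test whether $w$ names a negative member. So we make at most one recursive call, with $m\leq n/2$. The remaining work involves $n^{o(1)}$ terms, each handled in time polynomial in $\log n$. The total time is $O(n^{1/3})$.
\end{proof}

The general layout of the next construction is due to Jeandel and Vanier \cite{JV10}: an aperiodic background forces frames to appear, a machine runs in each frame, and neighboring frames are synchronized. The use of a unique background in order to count tilings comes from \cite{JV15}.

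\begin{lemma}\label{L:constr}
There is a tiling system of dimension $d$ that has, for every $n$, exactly $\sum_{m\mid n}\sum_{M\in\PP_m}O_{n/m}(|M|)$ orbits of size $n$.
\end{lemma}

\begin{proof}
A \emph{label} is a pair $\gamma=(n,w)$, where $w$ is the name of a monomial $M$ in $\PP_n$. We want each label to contribute $O_j(|M|)$ orbits of size $jn$, for all $j$. We erase the factors $[0]_{pp}$, and we discard the labels containing a factor $[0]_{pq}$ with $p\neq q$, whose value is $0$.

A single label is easy to realize: write the first coordinate modulo $n$ in the tiles, and allow $|M|$ free symbols where it is $0$. Finite disjoint unions of tiling systems are tiling systems. So it suffices to treat the labels with $n\geq n_1$, for a large constant $n_1$.

For such a label, put $b=\lfloor\sqrt n/2\rfloor$, and write $n=ab+r$ with $0\leq r<b$. Then $4b\leq a\leq5(b-1)$. Let $z$ be the word $\langle n\#w\rangle$, with $n$ in binary. It is shorter than $b$, and the two brackets occur only at its ends. Let $W_\gamma$ be the word of length $a$ with the following four tracks, padded with blanks:
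\begin{enumerate}[1.]
\item the word $z$;
\item $r$ blanks followed by $z$;
\item the word $1^b$;
\item a \emph{layout} of $M$, described with the component $\mathsf L$ below.
\end{enumerate}
We superimpose the components $\mathsf F$ and $\mathsf A$ of Section~\ref{S:blocks} and five more.

\begin{itemize}
\item The component $\mathsf S$ controls the shape of the blocks. Each tile has a \emph{sign}, constant along diagonals. It is $0$ at the bottom-left corner, $+$ on the rest of the bottom side, and $-$ on the rest of the left side. We require it to be $+$ on the right side. This excludes vertical strips. In a finite block the sign is that of $x-y$, and the width must exceed the height.

Each tile also has a bit, equal to $1$ on the bottom side. Elsewhere it is copied from the tile at offset $(-5,-1)$ if that tile is in the same block, and it is $0$ if not. We require it to be $0$ on the top side. This excludes horizontal strips, and allows a finite block of size $a\times b$ when $a\leq5(b-1)$.

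\item The component $\mathsf M$ is that of Section~\ref{S:tm}, for a machine that accepts exactly the words $W_\gamma$. The machine reads $z$, checks it by Lemma~\ref{L:lists}, generates $W_\gamma$ using binary counters, and compares it with the input. On an accepted input this takes $O(a)=O(b)$ steps, and fits in $a$ cells after compressing the tapes. We add one rule: on the top side, the sign is $+$ exactly where track 3 is blank. It forces the height of the block to be $b$.

\item The component $\mathsf T$ transmits $z$ to the neighboring blocks. Each row of a block carries a letter, equal to the letter of track 1 on its tile of sign $0$. The rows thus spell $z$ upwards. There are two rules between blocks. First, if a tile on a right side has a non-blank row letter, then the tile at offset $(1,1)$ is on a left side and has the same row letter. Second, if a tile on a bottom side has a non-blank letter on track 2, then the tile below it is on a top side and has this letter on track 1.

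\item The component $\mathsf L$ reserves room for the factors of $M$. Each column is split into three \emph{lanes}. Track 4 groups the lanes into consecutive \emph{bands}, and declares each lane \emph{idle}, \emph{open} or \emph{closed}. The first $\ell(n)$ lanes of a band are idle, and hold in binary two integers $u$ and $H$, with $u\mid H$ and $1\leq H\leq b$. Two binary counters run upwards in these lanes, with carries and comparisons done by deterministic automata along the rows. They mark, across the band, the rows that are multiples of $u$ and the rows above $H$. All this is determined by track 4.

The layout treats in turn each distinct factor $[k]_{pq}$ of $M$, of exponent $x$, and writes $(p,q)$ on the lanes that it uses.

If $k>b$, write $k=k_1b+k_0$ with $1\leq k_0\leq b$. Use a band with $u=H=k_0$, containing $x$ groups, each made of $k_1$ open lanes followed by a closed lane.

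If $k\leq b$, put $g=\lfloor b/k\rfloor$ and write $x=x_1g+x_0$ with $0\leq x_0<g$. Use a band with $(u,H)=(k,gk)$ and $x_1$ closed lanes. If $x_0>0$, add a band with $(u,H)=(k,x_0k)$ and one closed lane.

In both cases we use at most $2xk/b+O(\log n)$ lanes. The total is at most $2n/b+O(\log^2n)\leq3a$, so the layout fits.

\item The component $\mathsf P$ is the only one that leaves a choice. Every row of an open lane, and every row $1,\dots,H$ of a closed lane, holds an edge of the multigraph with adjacency matrix $A$. Read these edges lane by lane, upwards, and cut the sequence after each row of a closed lane that is a multiple of $u$. We require each piece to be a path from $p$ to $q$. This is a local rule if the vertex reached at the top of an open lane is written on the whole lane, where the bottom of the next lane can read it. Each occurrence of a factor $[k]_{pq}$ in $M$ corresponds to one piece of length $k$. A block of label $\gamma$ therefore has exactly $|M|$ fillings by $\mathsf P$.
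\end{itemize}

Let $\tau_0$ be the two-dimensional system made of all components but $\mathsf P$. We claim that its periodic tilings form exactly one orbit for each label $(n,w)$, and that this orbit has size $n$. Consider a periodic tiling of $\tau_0$.
\begin{itemize}
\item It contains a block, since fillers cannot be stacked. By Lemma~\ref{L:aper} and the component $\mathsf S$, all blocks are finite.

\item By $\mathsf M$, each block carries a word $W_\gamma$ and has size $a\times b$. Its whole content is determined by $\gamma$.

\item Take a block of label $\gamma$, with bottom-left corner $(1,1)$. By $\mathsf T$, the row letters on the left sides going up from $(a+1,2)$ spell $z$. Because of the opening bracket, $(a+1,2)$ is the bottom-left corner of a block. The word $z'$ of that block and the word $z$ are prefixes one of the other, so $z'=z$ because of the closing bracket. In the same way, $(r+1,0)$ is the top-left corner of a block of label $\gamma$.

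\item The set of blocks of label $\gamma$ is therefore mapped into itself by the translations $(a,1)$ and $(r,-b)$. By periodicity, it is invariant under the lattice $L$ that they generate.

\item The lattice $L$ has index $ab+r=n$, and is the kernel of the map $(x,y)\mapsto x-ay\bmod n$. This map is a bijection on the union of our block and the $r$ sites $(1,0),\dots,(r,0)$. Each of these sites lies just below a tile of our block. So the part of the plane not covered by the $L$-translates of our block contains no two vertically adjacent sites. It contains no other block, and consists of fillers.
\end{itemize}
The tiling is thus determined by $\gamma$ up to translation. Conversely, for each label the arrangement just described satisfies all the rules. Its bottom-left corners form one coset of $L$, so its stabilizer is $L$. This proves the claim.

Finally, let $\tau$ be the system of dimension $d$ in which $\tau_0$ is constant along the last $d-2$ directions, while $\mathsf P$ is added independently in each plane. A periodic tiling of $\tau$ lies above a periodic tiling $y$ of $\tau_0$. Let $(n,w)$ be the label of $y$. The stabilizer of $y$ is $L'=L\times\ZZ^{d-2}$, and it permutes the blocks simply transitively. The tilings above $y$ are obtained by choosing one of $|M|$ fillings independently in each block. Under the action of $L'\cong\ZZ^d$, they form a full shift on $|M|$ symbols. Its orbits of size $j$ correspond bijectively to the orbits of size $jn$ of $\tau$ above the orbit of $y$. There are $O_j(|M|)$ of them, as required.
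\end{proof}

By Lemmas~\ref{L:lists} and~\ref{L:constr}, the system $\tau$ has $o_n$ orbits of size $n$ for every $n$. Hence $\zeta_\tau=Z$, and Theorem~\ref{T:main} is proved.

\begin{proof}[Proof of Theorem~\ref{T:counter}]
For $Z=1/(1-Ns)$ we have $\phi_n=N^n$, and the orbit numbers are integers. Since $e(2)=2^d-1$, we get $2o_2=N(N-2^d+1)$. So the condition $N\geq2^d-1$ is necessary.

Assume that it holds. For a prime $p$,
\[
e(p)=\sum_{i<d}(2^i)^{\log_2p}\leq(2^d-1)^{\log_2p}\leq N^{\log_2p}.
\]
Also $e(jk)\leq e(j)e(k)$, since a subgroup of index $jk$ lies in one of index $j$. Hence $e(j)\leq N^{\log_2j}$ for all $j$. Suppose that $o_m\geq0$ for $m<n$. Then $m\,o_m\leq N^m$ for these $m$, and \eqref{E:orbits} gives
\[
n\,o_n\geq N^n-\sum_{m\mid n,\ m<n}N^{m+\log_2(n/m)} .
\]
This is non-negative for $n\leq3$. For $n\geq4$, each exponent in the sum is at most $n/2+1$, and the number of terms is at most $n/2\leq3^{n/2-1}\leq N^{n/2-1}$. So all $o_n$ are non-negative, and Theorem~\ref{T:main} applies. A rational function has no natural boundary.
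\end{proof}

\begin{corollary}
The algebraic function $(1-4s)^{-1/2}$ is the zeta function of a two-dimensional tiling system.
\end{corollary}

\begin{proof}
Its orbit numbers are half those of $1/(1-4s)$, so they are non-negative. They are integers because its coefficients $\binom{2n}{n}$ are.
\end{proof}

\section{$\zeta_\tau$ and natural boundaries}\label{S:boundary}

We now show that, in dimension two, the conjecture can fail only through its second assertion, and only when $h>0$. The determinant formula below is the one that appears in \cite{BHLL}.

\begin{proof}[Proof of Theorem~\ref{T:plane}]
Let $v=kv_0$, with $k\geq1$ and $v_0\in\ZZ^2$ primitive, and complete $v_0$ to a basis $(v_0,w)$. The lattices $L$ with $L\cap\mathbb Rv=\ZZ v$ are generated by $v$ and $jv_0+mw$, with $m\geq1$ and $0\leq j<k$. Such a lattice has index $km$.

Under translation by $w$, the $v$-periodic tilings form a one-dimensional shift of finite type $X_v$. We present it by a graph whose vertices are the patterns on a thick enough ring of the cylinder $\ZZ^2/\ZZ v$. Let $T$ be its adjacency matrix. Translation by $v_0$ permutes the vertices, by a matrix $P$ that commutes with $T$. With $Q=\frac1k\sum_{j<k}P^j$, the numbers $\Fix(L)$ for a given $m$ add up to $\sum_j\tr(T^mP^j)=k\tr((TQ)^m)$. So these lattices contribute to $\zeta_\tau$ the factor
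\[
\zeta_v(s)=\frac1{\det(I-s^kTQ)} .
\]
The non-negative matrices $(TQ)^m$ and $T^m$ have the same row sums. Hence $TQ$ and $T$ have the same spectral radius, which exceeds $1$ if and only if $X_v$ has positive entropy.

Let $\eta>0$. For all large $R$, we have $\Fix(L)\leq\exp((h+\eta)[L])$ whenever $\|L\|>R$. Every other lattice is counted in some $\zeta_v$ with $\|v\|\leq R$, where $v$ is taken up to sign. Only finitely many lattices are counted more than once, since they contain two independent vectors of length at most $R$. Therefore
\[
\zeta_\tau=\exp(G)\prod_{\|v\|\leq R}\zeta_v ,
\]
with $G$ holomorphic in $|s|<\exp(-h-\eta)$. So $\zeta_\tau$ is meromorphic in $|s|<\exp(-h)$. No factor vanishes, so every pole of a $\zeta_v$ in this disc is a pole of $\zeta_\tau$.

Now let $h=0$. Suppose first that some $X_v$ has positive entropy. Then so does $X_{jv}$ for every $j\geq1$, and $\zeta_\tau$ has $jk$ equally spaced poles on a circle of radius less than $1$. These radii tend to $1$, because poles cannot accumulate inside the disc. So poles accumulate at every point of the unit circle, which is a natural boundary.

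Otherwise $\zeta_\tau$ is holomorphic in the unit disc, and it has integer coefficients. By the P\'olya--Carlson theorem \cite{Carlson}, such a function is rational or has the unit circle as natural boundary. If $\tau$ has an orbit of size $m$, then $\zeta_\tau(s)\geq\prod_k(1-s^{mk})^{-1}$ for $0<s<1$. As $s\to1$, this grows faster than any power of $1/(1-s)$. So $\zeta_\tau$ is not rational.
\end{proof}

\section*{Conclusion}

Local rules impose nothing on a rational zeta function with a dominant pole, beyond what holds for every action of $\ZZ^d$. In dimension two, this settles Lind's conjecture for the class of tiling systems: the meromorphic continuation always exists, the natural boundary exists when the growth rate is zero, and it may be absent when the growth rate is positive.

We have not treated rational functions with several poles or zeros of least modulus. Our construction also makes no attempt at mixing, and we do not know whether a strongly irreducible tiling system of dimension two can have a rational zeta function.

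\end{document}
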